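\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Aut}{\mathrm{Aut}^\star}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\slope}{\operatorname{slope}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Symmetries of zebra surfaces]{Stellar groups are M\"obius and every mapping class is stellar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
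A zebra structure on a surface is a circle's worth of topological foliations that fit together like the directional foliations of a translation surface. Hooper, Valdez and Weiss, who introduced these structures, asked how their symmetries can act on the circle of slopes and which mapping classes the symmetries represent. We answer both questions for closed surfaces. The action on slopes is always conjugate to an action by M\"obius transformations, although no smoothness, metric or measure is assumed. On the other hand, every mapping class in genus at least two is represented by a symmetry of a zebra structure that has no poles and can be triangulated by saddle connections. We also determine which closed zebra surfaces carry a nonpositively curved metric in which their trails are geodesics.
\end{abstract}

\maketitle

\section{Introduction}

An affine automorphism of a half-translation surface permutes the directional foliations $\sF_m$, and acts on the slope $m\in\hat\R=\R\cup\{\infty\}$ by a M\"obius transformation. The transformations that occur make up the Veech group. Two facts explain the importance of this construction. Veech showed that on a closed surface the group is discrete and not cocompact \cite{Veech}. Thurston showed that every pseudo-Anosov mapping class is represented by an affine automorphism that multiplies all slopes by a constant less than one \cite{Thurston}. The second fact does not extend to all mapping classes, because a reducible affine automorphism has a power that is a multitwist.

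Hooper, Valdez and Weiss isolated the topological content of the family $\{\sF_m\}$ in \cite{HVW}. A {\em zebra structure} on an oriented surface $S$ is a family $\{\sF_m:m\in\hat\R\}$ of singular topological foliations such that, at each point $p$, the leaves leaving $p$ fill a neighborhood in the same way that rays of the corresponding slopes fill a Euclidean cone of some angle $\pi(\alpha(p)+2)$. Points with $\alpha(p)\neq0$ form the {\em singular set} $\Sigma$, and those with $\alpha(p)=-1$ are {\em poles}. Any element of $\Homeo_+(\hat\R)$ can be used to {\em reindex} the foliations, giving another zebra structure.

\begin{definition}
A {\em stellar automorphism} of a zebra surface $S$ is an orientation-preserving homeomorphism $h$ for which there is a $Dh\in\Homeo_+(\hat\R)$ with $h(\sF_m)=\sF_{Dh(m)}$ for all $m$. We call $Dh$ the {\em derivative} of $h$. We write $\Aut(S)$ for the group of stellar automorphisms, and call its image $G(S)$ under $D$ the {\em stellar group}.
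\end{definition}

These notions come from \cite[\S11]{HVW}, where it is asked whether every stellar group is conjugate into $\PSL(2,\R)$, or even into a group of smooth maps; when the stellar group is discrete; and which mapping classes arise from stellar automorphisms, in particular whether all reducible classes do. Zebra structures can be cut and reglued by arbitrary homeomorphisms of edges, so one might expect both the mapping classes and the circle actions to be unconstrained. We show that this is true of the mapping classes and false of the circle actions.

\subsection{Main results}

Our first result says that the M\"obius action on slopes is forced by topology alone.

\begin{theorem}[Stellar groups are M\"obius]\label{thm:mobius}
The stellar group of any closed zebra surface is conjugate in $\Homeo_+(\hat\R)$ to a closed subgroup of $\PSL(2,\R)$.
\end{theorem}

Let $\Theta$ be the space of ordered triples of distinct slopes. Theorem \ref{thm:mobius} comes from the following statement: controlling a stellar automorphism at three slopes controls it everywhere.

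\begin{theorem}[Compactness]\label{thm:compact}
Let $h_n$ be stellar automorphisms of a closed zebra surface. Suppose there are $\bm_n\in\Theta$ such that both $\bm_n$ and $Dh_n(\bm_n)$ converge in $\Theta$. Then along a subsequence $h_n$ converges uniformly to a stellar automorphism $h$, and $Dh_n$ converges uniformly to $Dh$.
\end{theorem}

A {\em saddle connection} is a leaf with two singular endpoints, and a {\em leaf triangulation} is a triangulation by saddle connections. (When there are poles, the edges are saddle connections of the cover described in Section \ref{sect:basic}.) A {\em trail} is a path along leaves that turns only at singularities, making angles of at least $\pi$ on both sides. The surfaces with leaf triangulations are the well-behaved ones: on them, closed curves can be pulled tight to trails \cite[Theorem 1.6]{HVW}. For these surfaces we recover Veech's theorem, with one proviso.

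\begin{theorem}\label{thm:veech}
Let $S$ be a closed zebra surface with a leaf triangulation.
\begin{enumerate}
\item The group $G(S)$ is conjugate to a Fuchsian group, the kernel of $D$ is finite, and $\Aut(S)$ embeds in the mapping class group of $(S,\Sigma)$.
\item If $S$ has a closed leaf, this Fuchsian group is not cocompact.
\end{enumerate}
\end{theorem}

Statement (1) needs only three saddle connections with distinct slopes. The hypothesis in (2) always holds for dilation surfaces \cite{BGT}. Whether it holds for all closed zebra surfaces is another question from \cite{HVW}, and we do not settle it.

Our second main result solves the realization problem.

\begin{theorem}[Every mapping class is stellar]\label{thm:realize}
Let $f$ be a mapping class of a closed oriented surface $S$ of genus at least two. There is a zebra structure on $S$, with no poles and with a leaf triangulation, for which $f$ is represented by a stellar automorphism $h$. If $f$ has infinite order, we can take $Dh(m)=m/e$.
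\end{theorem}

The constant $e$ has no significance, since we can reindex. The theorem gives all mapping classes of infinite order a single normal form, the one familiar from the pseudo-Anosov case. There are two transverse invariant foliations on the whole surface, and the trail representing $f^n(\gamma)$ has the same number of saddle connections as the trail representing $\gamma$, with every slope divided by $e^n$. This holds when $f$ is the identity on a subsurface, has pseudo-Anosov pieces with different stretch factors, or twists in both directions. It is essential to exclude poles here, since otherwise one could simply use a representative that is pseudo-Anosov relative to a finite set.

Finally, we show that none of this can be reached by the usual metric methods. The following answers, for closed surfaces, the question in \cite[\S1.2]{HVW} about $\CAT(0)$ metrics. It also gives a characterization of half-translation structures among zebra structures, as requested in \cite[\S11]{HVW}.

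\begin{theorem}\label{thm:cat0}
A closed zebra surface without poles has a locally $\CAT(0)$ length metric, inducing its topology, in which trails are local geodesics if and only if it is obtained from a half-translation surface by reindexing.
\end{theorem}

\subsection{Contexts}

\subsubsection{Dilation surfaces}
The closest earlier results concern dilation surfaces, where the action on slopes is M\"obius by definition. Duryev, Fougeron and Ghazouani showed that the Veech group is discrete except for Hopf surfaces \cite{DFG}. These exceptions show that Theorem \ref{thm:mobius} must allow nondiscrete groups. Wang solved the realization problem for dilation surfaces \cite{Wang}: there are more multitwists than for translation surfaces, but still no reducible class with a pseudo-Anosov piece. Our twisting annuli are assembled from the dilation cylinders used in these papers. The new ingredient is a pseudo-Anosov piece with horizontal boundary on which the automorphism has finite order. Its underlying homeomorphism is a Denjoy blow-up, in the spirit of Smale's derived-from-Anosov maps \cite{Smale}.

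\subsubsection{Webs and convergence groups}
Any three of the foliations form a $3$-web. The fans of triangles in Section \ref{sect:triangles} are the hexagon figures of web geometry \cite{BB}, which in our setting need not close up. Compactness arguments for collineations also have a long history in the theory of topological planes \cite{Salzmann}. Theorem \ref{thm:compact} plays the role that the compactness of quasiconformal maps plays in the work of Gehring and Martin \cite{GM}. To pass from it to Theorem \ref{thm:mobius} we use the convergence group theorem \cite{Tukia,Hinkkanen,Gabai,CJ}.

\subsection{Outline of paper}
In Section \ref{sect:basic} we collect what we need from \cite{HVW}. In Section \ref{sect:triangles} we study triangles with three prescribed slopes, and in Section \ref{sect:groups} we use them to prove Theorems \ref{thm:mobius}, \ref{thm:compact} and \ref{thm:veech}. Section \ref{sect:pieces} constructs stellar automorphisms of surfaces with boundary, and Section \ref{sect:realize} glues these together to prove Theorem \ref{thm:realize}. A reader interested only in that theorem can skip Sections \ref{sect:triangles} and \ref{sect:groups}. Section \ref{sect:metrics} proves Theorem \ref{thm:cat0}, and Section \ref{sect:questions} lists some questions.

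\section{Basic definitions and results}\label{sect:basic}

\subsection{The zebra plane}
Let $S$ be a closed zebra surface, and regard its poles as orbifold points of order two. Since $\sum\alpha(p)=-2\chi(S)$, the orbifold is Euclidean or hyperbolic. Its universal cover $Z$ is the {\em pole-resolved universal cover} of \cite[\S3.1]{HVW}, and has a zebra structure without poles. Let $\Pi$ be the deck group. Every stellar automorphism $h$ has lifts $\tilde h$ to $Z$, and these normalize $\Pi$.

Fix a $\Pi$-invariant Euclidean or hyperbolic metric on $Z$. It is unrelated to the foliations, and all distances and balls refer to it. A Jordan domain has the same diameter as its boundary. There is an $\epsilon_0>0$ such that every element of infinite order in $\Pi$ moves every point by at least $\epsilon_0$.

A {\em segment} is a compact arc whose interior lies in a leaf, and a {\em triangle} is a disk in $Z$ bounded by three segments. A {\em prong} at a point is the germ of a segment leaving it. We write $\overline{xy}$ for the arc of a trail from $x$ to $y$ when there is one. A set is {\em convex} if it contains such an arc between any two of its points. The following facts are proved in \cite{HVW}.

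\begin{enumerate}
\item[(Z1)] Two arcs of trails in $Z$ are disjoint or meet in a point or a common subarc. Leaves with distinct slopes cross wherever they meet. Each end of a leaf either reaches a singularity or leaves every compact set. [\S\S2--3]
\item[(Z2)] A triangle has no interior singularities, and has the slopes and angles of a Euclidean triangle. The leaves through a vertex and the leaves parallel to the opposite side give product coordinates on the triangle minus that vertex. [\S3.3, \S6.2]
\item[(Z3)] On either side of a segment there are arbitrarily thin parallelograms with any given second slope, and the leaves parallel to the sides give product coordinates on them. Parallelograms are convex, and every point has arbitrarily small convex polygonal neighborhoods. [\S3, \S7.2]
\item[(Z4)] The set of $(x,y)$ for which $\overline{xy}$ exists is open, and $\overline{xy}$ varies continuously in the Hausdorff metric, where $\overline{xx}=\{x\}$. If $y\ne x$ is nonsingular, the slope of $\overline{xy}$ at $y$ is continuous in $(x,y)$, and is strictly monotone as $y$ moves along a transverse segment. [\S7.1, \S7.3]
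\item[(Z5)] Suppose $Z$ has a singularity. The closed trails homotopic to a closed leaf of $S$ form a {\em cylinder}. They are parameterized by a compact interval, have continuously varying slopes, and contain singularities exactly at the two ends of the interval. The cylinder is {\em full} if every slope occurs. The surface has a leaf triangulation if and only if it has no full cylinder. [Theorems 1.3 and 1.6, \S9]
\item[(Z6)] (Surgery) Take a compact zebra surface with polygonal boundary, subdivide its edges, and glue pairs of edges of equal slope by orientation-reversing homeomorphisms. The result is a zebra surface, possibly with boundary, and angles add at the vertices. [\S\S4--5]
\end{enumerate}

\subsection{Varying the slope}

\begin{lemma}\label{lem:cont}
Let $m_n\to m$ in $\hat\R$ and $x_n\to x$ in $Z$.
\begin{enumerate}
\item If $\overline{x_ny_n}$ is a segment of slope $m_n$, $y_n\to y\ne x$, and $\overline{xy}$ exists, then $\overline{xy}$ has constant slope $m$.
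\item Let $\overline{xy}$ be a segment of slope $m$ with $y$ nonsingular. If $x$ is singular, assume $x_n=x$. Then there are $y_n\to y$ such that $\overline{x_ny_n}$ is a segment of slope $m_n$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), approximate a nonsingular point $w\neq x$ of $\overline{xy}$ by points $w_n\in\overline{x_ny_n}$ and apply (Z4) to $(x_n,w_n)$.

For (2), let $\tau$ be a short transverse segment through $y$. For large $n$ the arcs $\overline{x_nw}$ with $w\in\tau$ exist and are close to $\overline{xy}$, so they are segments. Their slopes are continuous in $w$ and converge uniformly to the slope of $\overline{xw}$, which is strictly monotone and equals $m$ at $y$. So the value $m_n$ is attained at points $y_n\to y$.
\end{proof}

\section{Triangles with prescribed slopes}\label{sect:triangles}

A triangle has {\em type} $\bm=(m^1,m^2,m^3)\in\Theta$ if these are the slopes of its sides in some order.

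\subsection{Triangles are fat}
Euclidean triangles of one type are all similar. The following is a substitute for this fact.

\begin{lemma}\label{lem:fat}
Given a compact $K\subset\Theta$ and $\delta>0$, there is an $r>0$ with the following property. Every triangle with type in $K$ and diameter at least $\delta$ contains a ball of radius $r$, and each of its sides has diameter at least $r$.
\end{lemma}
\begin{proof}
By (Z3) and cocompactness, we may decrease $\delta$ so that every set of diameter $\delta$ lies in a $\Pi$-translate of one of finitely many convex polygons. Suppose $T_n$ is a sequence of counterexamples with $r\to0$, and let $a_n$ be an endpoint of the side of $T_n$ of least diameter. By (Z2), the leaves parallel to the side opposite $a_n$ cut off a continuous family of triangles of the same type that shrink to $a_n$. So we may assume $\diam T_n=\delta$.

Apply elements of $\Pi$ and pass to a subsequence so that the $T_n$ lie in one convex polygon, their types converge in $K$, and their vertices converge to points $a,b,c$. By (Z4) the sides converge to $\overline{ab}$, $\overline{bc}$ and $\overline{ca}$. The three points are not all equal, because $\diam\partial T_n=\delta$. If exactly two were equal, two sides would converge to the same nondegenerate arc, and by Lemma \ref{lem:cont}(1) this arc would have two different slopes. So $a,b,c$ are distinct, and the diameters of the sides are bounded below.

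The three limit arcs have distinct constant slopes, so by (Z1) they form a simple closed curve. Choose a closed ball $B$ inside it. Each limit arc has a disk neighborhood disjoint from $B$. For large $n$, it follows that $\partial T_n$ is homotopic to the limit curve in the complement of $B$. Thus $B\subset T_n$, a contradiction.
\end{proof}

\subsection{Fans}
The prongs at $q\in Z$ with slopes in $\bm$ divide a neighborhood of $q$ into $k=3(\alpha(q)+2)$ sectors. Let $\overline{qa_0}$ be a segment along one of these prongs. A {\em fan} of type $\bm$ on $\overline{qa_0}$ is a sequence of triangles $qa_{j-1}a_j$ of type $\bm$, for $j=1,\dots,k$, whose corners at $q$ are these sectors in counterclockwise order. The point $a_k$ lies on the same prong as $a_0$ but need not equal $a_0$.

\begin{lemma}\label{lem:fan}
Fix $\bm\in\Theta$, a point $q\in Z$, a prong at $q$ of slope $m^i$, and $\epsilon>0$. For every $a$ on this prong close enough to $q$, there is an $\eta>0$ with the following property. Suppose $\bar\bm$, $\bar q$ and $\bar a$ are within $\eta$ of $\bm$, $q$ and $a$, that $\bar q=q$ if $q$ is singular, and that $\bar q$ and $\bar a$ are joined by a segment of slope $\bar m^i$. Then there is a fan of type $\bar\bm$ on this segment whose triangles have diameter less than $\epsilon$ and cover the ball $B(q,\eta)$.
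\end{lemma}
\begin{proof}
Consider one sector at $q$, and choose a parallelogram $R$ having this sector as a corner and containing no singularity except possibly $q$. Let $a$ lie on the first side of the corner. The leaf from $a$ with the third slope enters $R$ and leaves it at some point $b$. We claim that $b\to q$ as $a\to q$. Otherwise Lemma \ref{lem:cont}(1) gives an arc in $R$ that leaves $q$ with the third slope, and the closed sector contains no such prong. So for $a$ near $q$ the point $b$ lies on one of the two sides through $q$, and by (Z1) it is not on the first. Thus $qab$ is a triangle of type $\bm$, and it shrinks to $q$ with $a$. Repeating this $k$ times gives a fan on $\overline{qa}$ whose triangles have diameter less than $\epsilon$ and whose vertices $a_j$ are nonsingular.

This fan is stable under perturbation. Indeed, extend $\overline{qa_1}$ and $\overline{a_0a_1}$ slightly beyond $a_1$, where they cross. By Lemma \ref{lem:cont}(2) there are nearby segments from $\bar q$ and $\bar a$ with the perturbed slopes, and these must cross near $a_1$. Continuing around, we obtain a fan that converges to the original one as the perturbation tends to zero.

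The union of the triangles in a fan contains a neighborhood of its center, and its boundary lies in $\overline{a_ka_0}\cup\bigcup_j\overline{a_{j-1}a_j}$. For the original fan this compact set misses $q$. So for all small perturbations it misses a fixed ball about $q$ that contains $\bar q$, and this ball is covered.
\end{proof}

\section{The stellar group}\label{sect:groups}

\subsection{Compactness}
Let $h_n$ and $\bm_n\to\bm$ be as in Theorem \ref{thm:compact}, and choose lifts $\tilde h_n$. Say that a set $U\subset Z$ {\em collapses} if $\diam\tilde h_n(U)\to0$. This does not depend on the lifts.

\begin{lemma}\label{lem:collapse}
No nonempty open set collapses.
\end{lemma}
\begin{proof}
Let $\Omega$ be the open set of nonsingular points that have a collapsing neighborhood, and suppose it is nonempty. Every compact connected subset of $\Omega$ has a collapsing neighborhood.

We claim that $\Omega$ is a union of leaves of slope $m^i$, for each $i$. If not, such a leaf contains an open arc $J\subset\Omega$ with an endpoint $q\notin\Omega$ in the leaf. Apply Lemma \ref{lem:fan} to the prong at $q$ along $J$ to get $a\in J$ and $\eta>0$. Choose $b\in J$ between $q$ and $a$ and within $\eta$ of $q$. By Lemma \ref{lem:cont}(2) there are segments $\sigma_n$ of slope $m_n^i$ that start at $b$ and converge to $\overline{ba}\subset\Omega$. Then $\diam\tilde h_n(\sigma_n)\to0$.

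For large $n$ there is a fan of type $\bm_n$ on $\sigma_n$ covering $B(q,\eta)$. Its image consists of six triangles, and their types $Dh_n(\bm_n)$ stay in a compact subset of $\Theta$. The first image triangle has a side whose diameter tends to zero, so by Lemma \ref{lem:fat} its own diameter tends to zero. It shares a side with the second, so the same holds for the second, and so on for all six. Hence $B(q,\eta)$ collapses and $q\in\Omega$. This proves the claim.

Each nonsingular point has a nonsingular parallelogram neighborhood with slopes $m^1$ and $m^2$. By the claim, such a neighborhood is contained in $\Omega$ or disjoint from it. The nonsingular part of $Z$ is connected, so it equals $\Omega$. Now take a nonsingular $p$ and a $\gamma\in\Pi$ of infinite order. A nonsingular path from $p$ to $\gamma p$ collapses. But $\tilde h_n\gamma\tilde h_n^{-1}\in\Pi$ has infinite order, so $\tilde h_n(p)$ and $\tilde h_n(\gamma p)$ are at least $\epsilon_0$ apart. This is a contradiction.
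\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The hypotheses are inherited by subsequences and by the sequence $h_n^{-1}$, so Lemma \ref{lem:collapse} applies to these too.

Fix $\delta>0$. We claim there is an $\epsilon>0$ such that, for large $n$, every triangle of type $\bm_n$ and diameter less than $\epsilon$ has an image under $\tilde h_n$ of diameter less than $\delta$. Otherwise, along a subsequence, there are such triangles $T_n$ with $\diam T_n\to0$ and $\diam\tilde h_n(T_n)\geq\delta$. By Lemma \ref{lem:fat} the images contain balls of a fixed radius. After changing the lifts and passing to a further subsequence, they all contain the same ball. This ball collapses under $h_n^{-1}$, which is impossible.

By Lemmas \ref{lem:cont}(2) and \ref{lem:fan}, any $q\in Z$, singular or not, has a neighborhood that for all large $n$ is covered by triangles of type $\bm_n$ with vertex $q$ and diameter less than $\epsilon$. This neighborhood is mapped into $B(\tilde h_n(q),\delta)$. So the $h_n$ are equicontinuous, and the same is true of their inverses. Along a subsequence, $h_n$ converges uniformly to an orientation-preserving homeomorphism $h$ that preserves $\Sigma$. Choose the lifts so that $\tilde h_n\to\tilde h$.

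Let $p\in Z$ be nonsingular. Choose a nonsingular parallelogram $R$ around $p$ such that $\tilde h(R)$ lies in the interior of another nonsingular parallelogram. For large $n$ and $w\in R\smallsetminus\{p\}$,
\begin{equation}\label{eq:slopes}
Dh_n\big(\slope\overline{pw}\big)=\slope\overline{\tilde h_n(p)\,\tilde h_n(w)}.
\end{equation}
By (Z4) the right side converges uniformly for $w\in\partial R$. Every slope is the slope of $\overline{pw}$ for some $w\in\partial R$, so $Dh_n$ converges uniformly. The same holds for $Dh_n^{-1}$, so the limit $\varphi$ lies in $\Homeo_+(\hat\R)$. Taking limits in \eqref{eq:slopes}, for all $p$ and $w$ and also for the inverse maps, shows that $h$ is stellar with $Dh=\varphi$.
\end{proof}

\subsection{Conjugacy to a M\"obius group}
A subgroup of $\Homeo_+(\hat\R)$ is a {\em convergence group} if every sequence in it has a subsequence that either converges in $\Homeo_+(\hat\R)$ or converges to a constant uniformly on compact subsets of the complement of a point. (In the second case the inverses behave in the same way, with the two points exchanged.) Every convergence group is conjugate into $\PSL(2,\R)$. For discrete groups this is due to Tukia, Gabai and Casson--Jungreis \cite{Tukia,Gabai,CJ}, and for nondiscrete groups to Hinkkanen \cite{Hinkkanen}.

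\begin{proof}[Proof of Theorem \ref{thm:mobius}]
Theorem \ref{thm:compact} shows that $G(S)$ is closed in $\Homeo_+(\hat\R)$. Let $\varphi_n\in G(S)$ have no convergent subsequence. We may assume that the graphs of the $\varphi_n$ converge in the Hausdorff metric to a set $C\subset\hat\R\times\hat\R$, which projects onto both factors. By Theorem \ref{thm:compact}, $C$ does not contain three points with distinct first coordinates and distinct second coordinates.

Take a maximal set of points of $C$ with distinct first and distinct second coordinates. It has at most two elements, and the horizontal and vertical circles through them cover $C$. Because both projections are onto, some horizontal circle $\hat\R\times\{b\}$ and some vertical circle $\{a\}\times\hat\R$ each contain infinitely many points of $C$. A point of $C$ lying on neither circle could be completed to a forbidden triple. So these two circles cover $C$, which says that $\varphi_n\to b$ uniformly on compact subsets of $\hat\R\smallsetminus\{a\}$. Thus $G(S)$ is a convergence group.
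\end{proof}

\subsection{Surfaces with leaf triangulations}

\begin{lemma}\label{lem:kernel}
If $Dh$ is the identity and a lift $\tilde h$ fixes a point and a prong at that point, then $h$ is the identity.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:compact} the kernel of $D$ is compact, so the maps $\tilde h^n$ with $n\in\Z$ are uniformly equicontinuous. If $\tilde h$ fixes one prong at $q$, then it fixes all of them, because it preserves their slopes and cyclic order. Suppose it moves a point $x$ of a leaf leaving $q$. After replacing $h$ by its inverse if necessary, $\tilde h^n(x)$ moves monotonically toward $q$ and so converges. Then the distance from $\tilde h^n(x)$ to $\tilde h^{n+1}(x)$ tends to zero, contradicting equicontinuity of the $\tilde h^{-n}$. So $\tilde h$ is the identity near $q$.

A limit $q'$ of fixed points is fixed, and so is the segment from $q'$ to a nearby fixed point. Hence $\tilde h$ is the identity near $q'$ as well. The interior of the fixed set is therefore closed, and it is all of $Z$.
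\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:veech}]
By Lemma \ref{lem:kernel}, the kernel of $D$ acts freely on the finite set of horizontal prongs at singularities that are not poles. So it is finite.

Suppose a lift $\tilde h$ fixes every singularity of $Z$. By (Z1) it preserves every saddle connection, so $Dh$ fixes the three slopes of a triangle in the triangulation. By Theorem \ref{thm:mobius}, $Dh$ is the identity, and by Lemma \ref{lem:kernel} so is $h$. This applies when $h$ is isotopic to the identity relative to $\Sigma$, which gives the embedding. It also applies when $h$ is uniformly close to the identity, so $\Aut(S)$ is discrete. If $Dh_n$ tends to the identity, then by Theorem \ref{thm:compact} a subsequence of $h_n$ converges, and so is eventually constant. Thus $G(S)$ is discrete. This proves (1).

For (2), suppose the group is cocompact and $S$ has a cylinder $C$. Let $I$ be the set of slopes of its closed trails. By (Z5), $I$ is a point or a proper closed interval.

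Suppose $I$ is a nondegenerate interval. Choose $h$ such that $Dh$ is hyperbolic with repelling fixed point $m$ in the interior of $I$. Each cylinder $h^n(C)$ has a closed leaf of slope $m$. Closed leaves of one slope are disjoint, so they fall into finitely many homotopy classes, and $h^k(C)=C$ for some $k\geq1$. Then $I$ is invariant under $Dh^k$, which forces $I=\hat\R$, a contradiction.

Suppose $I$ is a point, say $0$. Given $N$, choose $N$ closed leaves in $C$ with disjoint annular neighborhoods. For each, use (Z3) to find a triangle that projects into the neighborhood and whose base is a lift of one period of the leaf. For small $t>0$, the leaves of slopes $t$ and $-t$ from the two ends of the base cross inside this triangle. So we may assume that all $N$ triangles have type $(-t,0,t)$. The action of $G(S)$ on $\Theta$ is cocompact, so a stellar automorphism carries this type into a compact set $K$ independent of $N$. The image triangles have diameter at least $\epsilon_0$ and disjoint projections to $S$. By Lemma \ref{lem:fat} each contains a ball whose radius is independent of $N$. This is impossible for large $N$.
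\end{proof}

\section{Constructing stellar automorphisms}\label{sect:pieces}

Call a stellar automorphism {\em contracting} if its derivative is $m\mapsto e^{-a}m$ for some $a>0$. Reindexing by a map $m\mapsto\operatorname{sign}(m)|m|^c$ changes $a$ to any other positive number, and does not change the horizontal and vertical foliations.

\subsection{Rectangles}
We will need zebra structures on a rectangle whose leaves are polygonal lines.

\begin{lemma}\label{lem:rectangle}
Let $R\subset\R^2$ be a rectangle with horizontal and vertical sides. For $t\in\R$, let $s_t$ be a positive step function on $R$ that depends only on $x$ if $t\leq0$ and only on $y$ if $t\geq0$. Suppose that $s_0=1$ and that for some constants $0<c\leq C$,
$$c(t'-t)\leq\log s_t-\log s_{t'}\leq C(t'-t)\quad\text{almost everywhere, whenever } t<t'.$$
Let $\sF_{\pm e^{-t}}$ be the foliation by polygonal lines of Euclidean slope $\pm s_t$, and let $\sF_0$ and $\sF_\infty$ be horizontal and vertical. Then $(R,\{\sF_m\})$ is a zebra surface with boundary.
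\end{lemma}
\begin{proof}
A change of one coordinate straightens any given $\sF_m$, so each is a foliation of the required kind. Let $p$ and $q$ be points not on a common horizontal or vertical line. Set
$$\Phi(t)=\frac{\big|\int_{x_p}^{x_q}s_t\,dx\big|}{|y_q-y_p|}\quad\text{for }t\leq0,
\qquad
\Phi(t)=\frac{|x_q-x_p|}{\big|\int_{y_p}^{y_q}s_t^{-1}\,dy\big|}\quad\text{for }t\geq0.$$
Taking the sign to be that of the Euclidean slope from $p$ to $q$, the two points lie on a leaf of $\sF_{\pm e^{-t}}$ exactly when $\Phi(t)=1$. The function $\log\Phi$ is continuous in $(t,q)$ and decreases in $t$ at a rate between $c$ and $C$. So $p$ and $q$ lie on a leaf of $\sF_m$ for a unique $m=m(q)$, which is continuous in $q$. Since $1/\Phi(0)$ is the absolute value of the Euclidean slope, $m$ extends continuously by $0$ and $\infty$ to the horizontal and vertical lines through $p$, with $p$ removed.

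The leaves are monotone curves, so $\ell^1$-distance from $p$ increases strictly along each leaf leaving $p$. Send $q$ to the point in the same quadrant about $p$, at the same $\ell^1$-distance from $p$, on the Euclidean line of slope $m(q)$ through $p$. This is a continuous bijection of a small closed $\ell^1$-ball in $R$ about $p$. It takes the leaves of $\sF_m$ leaving $p$ to the rays of slope $m$, as required.
\end{proof}

\subsection{Pseudo-Anosov pieces}

\begin{proposition}\label{prop:pA}
Let $Y$ be a compact connected oriented surface with nonempty boundary. Given a pseudo-Anosov mapping class of its interior, there is a zebra structure on $Y$ and a contracting stellar automorphism $h$ in this class such that:
\begin{enumerate}
\item There are no poles, and $\partial Y$ is horizontal. Every boundary component contains a vertex with interior angle $2\pi$.
\item The restriction of $h$ to $\partial Y$ has finite order.
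\item Every horizontal or vertical leaf meeting the interior of $Y$ has an end that never reaches $\partial Y$ or a singularity. In particular it is not closed.
\end{enumerate}
\end{proposition}
\begin{proof}
Represent the class by an affine automorphism $g$ of a closed half-translation surface $X$, with derivative $\pm\diag(\lambda,\lambda^{-1})$ and $\lambda>1$. The boundary components correspond to a finite invariant set $P$ containing all poles. Treat the points of $P$ as singularities. There are no horizontal or vertical saddle connections, and every horizontal or vertical separatrix is dense \cite{FLP}.

{\bf A Markov partition.} Let $H_0$ be the union of the initial segments of length one of the horizontal separatrices. Follow each vertical separatrix until it first hits $H_0$, and let $V$ be the union of these segments. Prolong each segment of $H_0$ until it next hits $V$, and call the union $H$. As in \cite[Expos\'es 9 and 10]{FLP}, the complement of $H\cup V$ is a finite union of open rectangles. Since $g(H_0)\supset H_0$, we have $g(V)\subset V$ and then $g^{-1}(H)\subset H$. Away from the singularities, $H$ and $V$ meet only in T-junctions.

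Let $L$ be the union of the vertical separatrices leaving $P$. A {\em strand} is a component of the intersection of $L$ with an open rectangle. If $\sigma$ is a strand and $n\geq0$, then $g^n(\sigma)$ misses $H$, so it is either contained in $V$ or disjoint from $V$. Let $n(\sigma)\geq1$ be the least $n$ for which it is contained in $V$. The strands with $n(\sigma)=n$ lie in $g^{-n}(V)$, so there are $O(\lambda^n)$ of them. Fix $\kappa>\lambda$. Then $\sum_\sigma\kappa^{-n(\sigma)}<\infty$.

{\bf Blowing up.} Replace each rectangle $R$ by a Euclidean rectangle $R^\sharp$ of the same height and of width $\sum_{\sigma\subset R}\kappa^{-n(\sigma)}$. Because strands are dense, there is a continuous surjection $R^\sharp\to R$, monotone in $x$ and the identity in $y$, that collapses a vertical strip of width $\kappa^{-n(\sigma)}$ onto each strand $\sigma$ and is injective elsewhere. For each segment $v$ of $V$ that starts in $P$, take a further rectangle $v^\sharp=[0,1]\times v$.

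Glue the vertical sides isometrically as in $X$, except that $v^\sharp$ is inserted between the two banks of $v$. Each bank of a segment of $H$ has now had an interval inserted at every interior point lying in $L$. Glue the two banks by the homeomorphism that covers the identity and is affine on each inserted interval. The sides left unglued are the ends of the rectangles $v^\sharp$ lying over $P$, and they form one circle for each point of $P$. Combinatorially we have only thickened the edges $v$. So the resulting surface is homeomorphic to $Y$, and the collapsing map from its interior to $X\smallsetminus P$ is properly homotopic to a homeomorphism.

Each separatrix in $L$ has been replaced by its product with $[0,1]$, where the factor $[0,1]$ is oriented using the orientation of $X$. Lift $g$ to a bijection $h$ of $Y$ by letting it act as the identity on this factor. Then $h$ is affine on each $v^\sharp$, with derivative $\pm\diag(1,\lambda^{-1})$. The set $g^{-1}(V)$ cuts each $R$ into finitely many vertical strips, and $g$ maps each strip across the full width of a rectangle. In doing so it lowers $n(\sigma)$ by one, and the strips of width $\kappa^{-1}$ over the strands with $n(\sigma)=1$ are mapped across rectangles $v^\sharp$. So each $R^\sharp$ is a finite union of closed vertical strips on which $h$ is affine with derivative $\pm\diag(\kappa,\lambda^{-1})$. It follows that $h$ is a homeomorphism in the given class. It permutes the boundary sides isometrically, which gives (2).

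{\bf The foliations.} Let $j=\log(\kappa\lambda)$ on the rectangles $R^\sharp$ and $j=\log\lambda$ on the rectangles $v^\sharp$. Then $h$ multiplies Euclidean slopes at $p$ by $e^{-j(p)}$. Define
$$s_t(p)=\exp\Big(-\int_0^t j\big(h^{-\lceil u\rceil}(p)\big)\,du\Big).$$
With finitely many exceptions, $h$ maps each vertical segment crossing a rectangle into a single rectangle, and $h^{-1}$ does the same to horizontal segments. So on each rectangle, $j\circ h^n$ is a step function of $x$ for $n\geq0$ and of $y$ for $n\leq0$. Thus Lemma \ref{lem:rectangle} applies with $c=\log\lambda$ and $C=\log(\kappa\lambda)$. By (Z6) the rectangles glue to a zebra structure on $Y$. The substitution $u\mapsto u+1$ gives
$$s_{t+1}\big(h(p)\big)=e^{-j(p)}s_t(p).$$
Hence $h$ takes $\sF_{\pm e^{-t}}$ to $\sF_{\pm e^{-t-1}}$. It also preserves the horizontal and vertical foliations, so it is a contracting stellar automorphism.

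Interior vertices have the same angles as the corresponding points of $X\smallsetminus P$, so there are no poles. Between consecutive boundary sides there are two corners of rectangles $v^\sharp$ and two corners of rectangles $R^\sharp$, for a total angle of $2\pi$. This gives (1). Horizontal and vertical leaves meeting the interior project onto leaves of $X$, which gives (3).
\end{proof}

\subsection{Annuli}
For $a,b\in\R$, define a homeomorphism of $A=\R/\Z\times[0,1]$ by
$$\tau_{a,b}(\theta,u)=\big(\theta+(1-u)a+ub,\;u\big).$$

\begin{proposition}\label{prop:annulus}
If $a\neq b$, then for either orientation of $A$ there is a zebra structure on $A$ with horizontal boundary and no singularities, and a contracting stellar automorphism isotopic to $\tau_{a,b}$ relative to $\partial A$. The annulus is foliated by closed leaves whose slopes are all in $[0,+\infty]$ or all in $[-\infty,0]$. One of these is vertical. Every other horizontal or vertical leaf meeting the interior has an end that spirals forever in $A$.
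\end{proposition}
\begin{proof}
Reversing the orientation and replacing $m$ by $-m$ preserves all the conclusions. So we may ignore the orientation, and after exchanging the boundary circles we may assume $a>b$. Choose $c\in(b,a)$.

Let $Q$ be the closed first quadrant minus the origin, modulo $z\mapsto ez$. This dilation cylinder has one horizontal and one vertical boundary circle, and rays from the origin give closed leaves with slopes in $[0,+\infty]$. Take two copies of $Q$, equipped with the maps
$$(x,y)\mapsto(e^ax,e^cy)\qquad\text{and}\qquad(x,y)\mapsto(e^{-b}x,e^{-c}y).$$
Both are contracting. Reindex each copy so that the two derivatives agree, and then glue the vertical boundaries by $(0,y)\sim(0,1/y)$ using (Z6). The gluing is equivariant, so we obtain a contracting stellar automorphism of an annulus.

Put $\theta=\log|z|$ on the first copy and $\theta=-\log|z|$ on the second. A lift of the automorphism translates $\theta$ by $a$ on one boundary and by $b$ on the other. These two numbers determine the isotopy class relative to the boundary. The statements about leaves can be read off in the quadrant.
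\end{proof}

\section{Realizing mapping classes}\label{sect:realize}

This section proves Theorem \ref{thm:realize}. If $f$ has finite order, it is represented by an automorphism of a Riemann surface. This automorphism has an eigenvector in the space of holomorphic quadratic differentials, and is affine for the corresponding half-translation structure. If $f$ is pseudo-Anosov, we use its half-translation structure and reindex. So assume $f$ is neither.

\subsection{Cutting the surface}
By the Nielsen--Thurston classification \cite{Thurston,FM}, $f$ has a representative $h$ preserving a family of disjoint, essential, pairwise nonisotopic annuli, such that the first return map to each complementary piece is isotopic to a periodic or pseudo-Anosov map. Choose a family with as few annuli as possible. We will modify $h$ by isotopies. To prescribe a first return map within its isotopy class, it suffices to change $h$ on the last piece of its orbit and extend the isotopy over the adjacent annuli.

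Arrange that the first return map to one pseudo-Anosov piece in each orbit is as in Proposition \ref{prop:pA}. On the periodic pieces, arrange that $h$ is an isometry of a hyperbolic metric with geodesic boundary. The cut locus of the boundary of such a piece is its {\em spine}. It is a connected graph whose vertices have valence at least three and whose complement is a union of boundary collars. Finally, suppose the first return map to one of the annuli exchanges its boundary circles. Then arrange that this map preserves a core circle and acts on it as a reflection. Call this circle and its images {\em flip circles}.

Let $\Gamma$ be the union of the spines, the flip circles and the boundaries of the pseudo-Anosov pieces. Then $h$ preserves $\Gamma$ and has finite order on it. Cutting along $\Gamma$ leaves the pseudo-Anosov pieces and a collection of annuli. The first return map to one of these annuli $A$ preserves each boundary circle and has finite order there. So in suitable coordinates it is isotopic relative to $\partial A$ to some $\tau_{a,b}$ with $a$ and $b$ rational.

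Suppose $a=b$, and arrange that the first return map is $\tau_{a,a}$. We claim that $A$ is adjacent to a pseudo-Anosov piece. Otherwise a power of $h$ is the identity on the union of the orbit of $A$ with the adjacent spines. Deleting the corresponding annuli from our original family merges some periodic pieces into larger pieces that deformation retract onto this union. These pieces are again periodic, contrary to our choice of family. So $A$ is a collar attached to a pseudo-Anosov piece. Collapse the intervals $\{\theta\}\times[0,1]$ in $A$ and its images to points. This changes neither the topological surface nor the mapping class. After doing so for all such annuli, we may assume that $a\neq b$ for every remaining annulus, and that the first return map to one annulus in each orbit is as in Proposition \ref{prop:annulus}.

\subsection{Gluing}
Let $\varphi(m)=m/e$. In each orbit of components of the cut surface, we have a component $W$ with a zebra structure for which the first return map $h^q$ is contracting. Reindex so that its derivative is $\varphi^q$. For $0<i<q$, define $\sF_m$ on $h^i(W)$ to be $h^i(\sF_{\varphi^{-i}(m)})$. Then $h$ is a stellar automorphism of the cut surface with derivative $\varphi$.

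All boundary edges are horizontal, so by (Z6) we may undo the cutting. We obtain a zebra structure on $S$ for which $h$ is stellar with derivative $\varphi$. The total angle at a point of $\Gamma$ is a sum of at least two interior angles, each at least $\pi$. So there are no poles. The vertices of the spines are singular, and by Proposition \ref{prop:pA}(1) every boundary circle of a pseudo-Anosov piece passes through a singularity.

\subsection{There are no full cylinders}
By (Z5), it remains to rule out a full cylinder $C$. The slopes of the closed leaves in $C$ form a connected dense subset of $\hat\R$, which omits at most one point. So $C$ contains a horizontal or vertical closed leaf $\ell$.

If $\ell$ is vertical, Propositions \ref{prop:pA} and \ref{prop:annulus} show that it is the vertical closed leaf in one of our annuli. If $\ell$ is horizontal, they show that it lies in $\Gamma$. Since it contains no singularity, it is then a flip circle between two of our annuli. In either case $\ell$ lies in one of our annuli $A$.

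If $A$ borders a flip circle, let $A'$ be the union of $A$ with the annulus on the other side. Otherwise let $A'=A$. Both boundary circles of $A'$ pass through singularities and its interior is foliated by closed leaves, so $C=A'$. Two annuli that share a flip circle are exchanged by a power of $h$, and $\varphi$ preserves the signs of slopes. So the slopes of the closed trails in $A'$ all lie in $[0,+\infty]$ or all lie in $[-\infty,0]$. Thus $C$ is not full. This completes the proof of Theorem \ref{thm:realize}. \qed

\section{Nonpositively curved metrics}\label{sect:metrics}

The following argument is in the spirit of Hopf's theorem on tori without conjugate points \cite{Hopf}.

\begin{proof}[Proof of Theorem \ref{thm:cat0}]
The flat metric on a half-translation surface without poles has the stated property. Conversely, suppose $S$ has such a metric. Its lift to $Z$ is $\CAT(0)$, and arcs of trails are geodesic segments.

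Cover $S$ by finitely many embedded rectangles with horizontal and vertical sides, such that each quarter sector at each singularity is a corner of one of them. Their boundaries cut $S$ into regions which, in the product coordinates of (Z3), can be subdivided into rectangles. We obtain a decomposition into $N$ rectangles whose $4N$ corners can be grouped into adjacent pairs. The two outer sides of a pair form an arc of a trail, so the two Alexandrov angles add to at least $\pi$. The sum of all the angles is therefore at least $2\pi N$.

By the flat quadrilateral theorem \cite[II.2.11]{BH}, the angles of a geodesic quadrilateral in $Z$ add to at most $2\pi$, and if equality holds then it bounds a convex Euclidean quadrilateral. So all the rectangles are flat, and each pair of angles adds to exactly $\pi$. Hence the metric is Euclidean away from $\Sigma$, with cone angle $\pi(\alpha(p)+2)$ at $p$, and the leaves are straight lines.

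Fix $m$, and let $\theta$ be the direction of $\sF_m$ along a short transversal, measured in a flat chart. This is a continuous function. Suppose a leaf $\ell$ through the transversal ends at no singularity, and let $T>0$. A leaf at small distance $d$ from $\ell$ follows $\ell$ for length $T$ in both directions without crossing it, so the two directions differ by $O(d/T)$. As $T$ is arbitrary, $\theta$ has derivative zero at $\ell$. This accounts for all but countably many points of the transversal, so $\theta$ is constant.

Thus every $\sF_m$ is locally a foliation by parallel lines. Flat charts in which $\sF_0$ is horizontal define a half-translation structure, in which $\sF_m$ has a constant slope $\psi(m)$. The map $\psi$ is a bijection of $\hat\R$ preserving cyclic order, so it lies in $\Homeo_+(\hat\R)$.
\end{proof}

\section{Questions}\label{sect:questions}

By Theorem \ref{thm:veech}, a positive answer to the following would produce a closed zebra surface with no closed leaf.

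\begin{question}
Can the stellar group of a closed zebra surface with a leaf triangulation be cocompact?
\end{question}

Theorem \ref{thm:realize} realizes every cyclic subgroup of the mapping class group, while Theorem \ref{thm:veech} shows that on a surface with a leaf triangulation $\Aut(S)$ never contains $\Z^2$.

\begin{question}
Which free subgroups of the mapping class group are realized by stellar automorphisms of a single zebra structure without poles?
\end{question}

In our construction the singularities are dictated by the Nielsen--Thurston decomposition.

\begin{question}
Which mapping classes are realized when the function $\alpha$ is prescribed, or when the foliations are required to be orientable?
\end{question}

\end{document}
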